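\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\newtheorem{abccor}[abcthm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Growth of torsion in spaces of commuting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$, and let $p$ be a prime dividing $|W|$. We determine the exponential growth rate, in $m$, of the $p$-torsion in the homology of the identity component of $\Hom(\Z^m,G)$. It is the largest total Betti number of a fixed subgroup $T^w$, where $w\in W$ has order $p$. For the classical groups we find the exact order of magnitude of the torsion. It is purely exponential with one exception: the total mod $2$ Betti number of $\Hom(\Z^m,SU(4))$ exceeds the rational one by a quantity of order $\sqrt m\,4^m$. Consequently, the Ramras--Stafa formula for the Poincar\'e series has in general no analogue of the same shape at primes dividing $|W|$. The proofs combine power maps, Smith theory and the modular representation theory of $W$.
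\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group of rank $r$, with maximal torus $T$ and Weyl group $W$. We write $\Hom(\Z^m,G)_1$ for the component of the trivial tuple in the space of commuting $m$-tuples in $G$. Its cohomology is well understood over a field in which $|W|$ is invertible. Baird \cite{B} showed that over such a field the conjugation map
\begin{equation}\label{phi}
\phi\colon G/T\times_WT^m\to\Hom(\Z^m,G)_1
\end{equation}
is a cohomology isomorphism. Ramras and Stafa \cite{RS} deduced the Poincar\'e series
\begin{equation}\label{RS}
\frac1{|W|}\prod_{i=1}^r(1-t^{2d_i})\sum_{w\in W}\frac{\det(1+tw)^m}{\det(1-t^2w)},
\end{equation}
where the $d_i$ are the degrees of $W$. In particular, the total Betti number is $2^{mr}$. For the classical groups, Kishimoto and Takeda \cite{KT1} refined \eqref{RS} and obtained top terms, ring generators and sharp stability ranges.

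Much less is known at primes dividing $|W|$. The group $SU(2)$ is treated in \cite{AC,BJS,Cr}, and there are partial results for unitary groups in \cite{AGG}. Kishimoto and Takeda \cite{KT2} conjectured that for $m\ge2$ the homology has $p$-torsion whenever $p$ divides $|W|$, and they proved this in many cases. The conjecture was recently settled by Gritschacher and Hone \cite{GH}. We know of no earlier estimate of how much torsion there is for a general $G$. This paper answers that question asymptotically, for every $G$ and every $p$.

\subsection{Growth of torsion}

For a finite complex $S$, let $b(S;\F)=\dim H^*(S;\F)$, and let $\tau_p(S)$ be the number of cyclic summands of $p$-power order in $H_*(S;\Z)$. Then
\begin{equation}\label{UCT}
b(S;\F_p)=b(S;\Q)+2\tau_p(S).
\end{equation}
For a prime $p$ dividing $|W|$, define
\[
\beta_p(G)=\max\{b(T^w;\F_p)\mid w\in W\text{ has order }p\}.
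\]

\begin{abcthm}\label{main}
Let $G$ be a compact connected Lie group, and let $p$ be a prime dividing $|W|$. Let $\ell$ be the largest rank of an elementary abelian $p$-subgroup of $W$. There is a constant $C>0$ such that for all $m\ge2$,
\[
C^{-1}\beta_p(G)^m\le\tau_p(\Hom(\Z^m,G)_1)\le Cm^{\ell-1}\beta_p(G)^m.
\]
\end{abcthm}

The values of $\beta_p(G)$ for the classical groups and the simply-connected exceptional groups are listed in Table \ref{values}. For example, the rational homology of $\Hom(\Z^m,E_8)_1$ has dimension $256^m$. Its $2$-, $3$-, $5$- and $7$-torsion grow at the rates $256^m$, $81^m$, $25^m$ and $4^m$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
$G$&$p=2$&$p$ odd\\\hline
$U(n)$&$2^{n-1}$&$2^{n-p+1}$\\
$SU(n)$&$2^{n-2}$ $(n>2)$,\ \ $2$ $(n=2)$&$2^{n-p}$ $(n>p)$,\ \ $p$ $(n=p)$\\
$Sp(n),\ SO(2n+1),\ SO(2n)$&$2^n$&$2^{n-p+1}$\\
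$G_2$&$4$&$3$ $(p=3)$\\
$F_4$&$16$&$9$ $(p=3)$\\
$E_6$&$32$&$27,\ 4$ $(p=3,5)$\\
$E_7$&$128$&$32,\ 8,\ 2$ $(p=3,5,7)$\\
$E_8$&$256$&$81,\ 25,\ 4$ $(p=3,5,7)$\\\hline
\end{tabular}
\medskip
\caption{The number $\beta_p(G)$ for $p$ dividing $|W|$.}\label{values}
\end{table}

Theorem \ref{main} tells us exactly when \eqref{RS} remains asymptotically correct in characteristic $p$.

\begin{abccor}\label{cor}
Let $p$ divide $|W|$, and put $Y_m=\Hom(\Z^m,G)_1$.
\begin{enumerate}
\item If $o_m$ is the order of the $p$-primary torsion subgroup of $H_*(Y_m;\Z)$, then $(\log o_m)^{1/m}$ tends to $\beta_p(G)$.
\item The ratio $b(Y_m;\F_p)/b(Y_m;\Q)$ tends to $1$ if $p$ is odd, or if $p=2$ and $W$ acts faithfully on $H^1(T;\F_2)$. In the remaining case it stays in a compact subset of $(1,\infty)$ for $m\ge2$.
\end{enumerate}
\end{abccor}

\subsection{Classical groups}

For the classical groups we also determine the polynomial factor. We write $f\asymp g$ if $f/g$ lies between two positive constants for all $m\ge2$.

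\begin{abcthm}\label{classical}
Let $G$ be $U(n)$, $SU(n)$, $Sp(n)$ or $SO(n)$, and let $p$ divide $|W|$. Then
\[
\tau_p(\Hom(\Z^m,G)_1)\asymp
\begin{cases}
\sqrt m\,4^m&((G,p)=(SU(4),2))\\
\beta_p(G)^m&(\text{otherwise}).
\end{cases}
\]
\end{abcthm}

As a function of $m$, the expression \eqref{RS} is a finite sum of $m$-th powers. One might hope for a formula of the same kind over $\F_p$. The exceptional case of Theorem \ref{classical} rules this out.

\begin{abccor}\label{no formula}
The series $\sum_m b(\Hom(\Z^m,SU(4));\F_2)s^m$ is not a rational function. In particular, there are no rational functions $f_1,g_1,\dots,f_j,g_j$ such that the mod $2$ Poincar\'e series of $\Hom(\Z^m,SU(4))$ equals $\sum_if_i(t)g_i(t)^m$ for all large $m$.
\end{abccor}

Our results concern the total amount of torsion. We do not compute the individual homology groups, and for a general $G$ we do not determine the polynomial factor in Theorem \ref{main}.

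\subsection{Outline}

Section \ref{Weyl} computes $\beta_p(G)$. In Section \ref{cone}, we use power maps to show that the cone of $\phi$ has mod $p$ cohomology of dimension $O(\beta_p(G)^m)$, almost all of which lies below the middle degree. Section \ref{lower} proves the lower bound by Smith theory and Poincar\'e duality on the source of $\phi$. Smith theory was brought to this problem in \cite{GH}, where it is applied to the target of $\phi$, and where source and target are compared in high degrees for $U(p)$. We use the main theorem of \cite{GH} only to extend the lower bound from large $m$ to all $m\ge2$.

In Section \ref{modules}, we bound the non-projective part of the $W$-module $H^*(T^m;\F_p)$. The study of the non-projective part of tensor powers, including the reduction to elementary abelian subgroups, is due to Benson and Symonds \cite{BS}. Section \ref{upper} completes the proofs of Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{SU4} completes those of Theorem \ref{classical} and Corollary \ref{no formula}. Section \ref{questions} lists some open questions.

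\section{Weyl groups and fixed tori}\label{Weyl}

In this section, we fix notation and study the number $\beta_p(G)$.

From now on $p$ divides $|W|$, and we put $k=\F_p$ and $\beta=\beta_p(G)$. The letter $C$ denotes positive constants that depend only on $G$. Let $N$ be the normalizer of $T$, and set
\[
X_m=G/T\times_WT^m,\qquad Y_m=\Hom(\Z^m,G)_1,\qquad L=H^1(T;\Z_p),\qquad V=L/pL.
\]
We use two forms of the Smith inequality for a smooth action on a compact manifold $S$ (see \cite[Chapter III]{Br}). For a finite $p$-group $P$ we have $b(S^P;k)\le b(S;k)$, and for a torus $P$ we have $b(S^P;\Q)\le b(S;\Q)$.

\subsection{The growth rate}

Let $C_p$ be the cyclic group of order $p$, and let $\zeta$ be a primitive $p$-th root of unity. By the theorem of Diederichsen and Reiner \cite{CR}, every $\Z_pC_p$-lattice is a direct sum of copies of $\Z_p$, $\Z_p[\zeta]$ and $\Z_pC_p$. Suppose that $w\in W$ has order $p$ and that these lattices occur $a$, $b$ and $c$ times in $L$. The character group of $T^w$ is the group of $w$-coinvariants of the character lattice of $T$, and its torsion is killed by $p$. Hence
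\begin{equation}\label{fixed}
T^w\cong(S^1)^{a+c}\times(\Z/p)^b,\qquad b(T^w;k)=b(T^w;\Q)=2^{a+c}p^b.
\end{equation}
Whenever $r=a+(p-1)b+pc$, the inequality $p\le2^{p-1}$ gives
\begin{equation}\label{weight}
2^{a+c}p^b=2^{r-(p-1)c}\left(\frac p{2^{p-1}}\right)^b\le2^{r-(p-1)c}.
\end{equation}

We call an element or a subgroup of a Weyl group \emph{elliptic} if it fixes no nonzero vector of the reflection representation.

\begin{lem}\label{roots}
\begin{enumerate}
\item We have $\beta\ge2^{r-p+1}$.
\item Let $p$ be odd. An irreducible Weyl group has an elliptic $p$-subgroup only in the following cases: type $A_{p^j-1}$; types $G_2,F_4,E_6,E_8$ with $p=3$; type $E_8$ with $p=5$. In each case except $A_{p^j-1}$ with $j\ge2$, it has an elliptic element of order $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the classification, the root system has a subsystem of type $A_{p-1}$. A Coxeter element $w$ of this subsystem has order $p$, and $\dim T^w=r-p+1$.

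(2) In type $A$, an elliptic subgroup is transitive. In types $B,C,D$, a $p$-subgroup is conjugate to a group of coordinate permutations, and so it fixes a vector. In the exceptional types, $p$ must divide the order of the group and $p-1$ must divide the rank. This leaves the listed cases. Each exceptional case has a subsystem of full rank whose components have type $A_{p-1}$, which provides the required element.
\end{proof}

\begin{prop}\label{beta}
If $p=2$, then $\beta=2^{r-1}$ when $W$ acts faithfully on $V$, and $\beta=2^r$ otherwise. If $p$ is odd, then $\beta\le\frac34\,2^r$. The values in Table \ref{values} are correct.
\end{prop}

\begin{proof}
Let $p=2$. Then \eqref{fixed} equals $2^{r-c}$, and $c=0$ exactly when $w$ acts trivially on $V$. The kernel of the action of $W$ on $V$ is a normal $2$-subgroup. Together with Lemma \ref{roots} (1), this proves the first assertion. The column $p=2$ follows. Indeed, the action is faithful for $U(n)$ and for $SU(n)$ with $n\ge3$. It is also faithful for $E_6$, whose Weyl group has no nontrivial normal $2$-subgroup. In the other rows, $W$ contains $-1$ or a nontrivial change of signs of coordinates.

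Let $p$ be odd. The bound follows from \eqref{weight}, since $b+c\ge1$. For $U(n)$, $Sp(n)$ and the special orthogonal groups, an element of order $p$ permutes a basis of $L$. So $c\ge1$, and $\beta=2^{r-p+1}$ by \eqref{weight} and Lemma \ref{roots} (1).

Now let $G$ be simple and simply-connected. We claim that $c\ge1$ if $w$ is not elliptic. After conjugation, the pointwise stabilizer of the fixed space of $w$ is the parabolic subgroup given by a nonempty proper set $I$ of simple roots, and $w$ is elliptic in it. By Lemma \ref{roots} (2), each component of $I$ has type $A_{p^j-1}$, or type $E_6$ with $p=3$.

Suppose that $c=0$. Then the $p$-adic coroot lattice, which is dual to $L$, is the direct sum of its fixed part and the $p$-adic coroot lattice of $I$. So the orthogonal projection of every coroot to the span of $I$ lies in the latter lattice. Take a simple coroot adjacent to a component of $I$. Its projection to this component is $-1$ or $-2$ times a fundamental coweight, which is minuscule in the case of $E_6$. This is a nonzero element of the $p$-group of coweights modulo coroots, a contradiction. The claim follows.

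Thus $\beta$ is the larger of $2^{r-p+1}$ and $p^{r/(p-1)}$ if $W$ has an elliptic element of order $p$, and $\beta=2^{r-p+1}$ otherwise. Lemma \ref{roots} (2) now gives the remaining entries.
\end{proof}

\subsection{Intersections of root kernels}

Let $\A$ be the finite set of intersections of kernels of roots in $T$, including $T$ itself. For $A\in\A$, let $Z_A$ be the identity component of the centralizer of $A$, and let $W_A$ be its Weyl group. The roots of $Z_A$ are the roots that are trivial on $A$, and $A$ is the center of $Z_A$. Put
\[
\A_p=\{A\in\A\mid p\text{ divides }|W_A|\}.
\]
If $A\in\A_p$, then $\dim A\le r-1$, and every member of $\A$ contained in $A$ belongs to $\A_p$. For a compact abelian Lie group $B$, let $n_p(B)$ be the $p$-part of $|\pi_0(B)|$.

\begin{lem}\label{small}
If $A\in\A_p$, then $2^{\dim A}n_p(A)\le\beta$.
\end{lem}

\begin{proof}
The group $B=T^{W_A}$ contains $A$ and has the same identity component, so it suffices to treat $B$. Let $B_p$ be the union of the components of $B$ that have $p$-power order in $\pi_0(B)$. Then $b(B_p;k)=2^{\dim B}n_p(B)$.

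Let $P$ be a Sylow $p$-subgroup of $W_A$. The norm map $T^P\to B$ restricts on $B_p$ to the $[W_A:P]$-th power map, which is injective in mod $p$ homology. Hence $b(B_p;k)\le b(T^P;k)$. Choose a central element $w\in P$ of order $p$. The Smith inequality gives $b(T^P;k)\le b(T^w;k)\le\beta$.
\end{proof}

\section{The cone of the conjugation map}\label{cone}

In this section, we estimate the failure of Baird's theorem at $p$.

Recall from \cite{B} that $Y_m$ consists of the tuples that lie in some maximal torus. We view $X_m$ as the space of pairs $(T',x)$, where $T'$ is a maximal torus and $x\in(T')^m$. Then $\phi$ forgets $T'$. Let $H^*(\phi)$ be the cohomology of the mapping cylinder of $\phi$ relative to $X_m$. There is an exact sequence
\begin{equation}\label{LES}
\cdots\to H^d(\phi)\to H^d(Y_m)\to H^d(X_m)\to H^{d+1}(\phi)\to\cdots.
\end{equation}
All spaces below are compact and semialgebraic. So singular and sheaf cohomology agree, and relative homeomorphisms induce isomorphisms.

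\begin{lem}\label{power}
Let $q$ be a positive integer prime to $p$, and let $\psi$ raise each entry of a tuple to the $q$-th power. Then $\psi$ induces automorphisms of $H^*(X_m;k)$, $H^*(Y_m;k)$ and $H^*(\phi;k)$.
\end{lem}

\begin{proof}
The $q$-th power map of a compact connected Lie group is multiplication by $q$ on homotopy groups. It is therefore a mod $p$ cohomology isomorphism. This proves the assertion for $X_m$, which fibers over $G/N$ with fiber $T^m$.

For $Y_m$, it suffices to raise one entry at a time, say the last. This map preserves the fibers of the projection $\pi\colon Y_m\to Y_{m-1}$. The fiber over $x$ is the union of the maximal tori containing $x$, which is the identity component of the centralizer of $x$. By proper base change, the map induces an automorphism of $R\pi_*k$, and hence of $H^*(Y_m;k)$. The last assertion follows from \eqref{LES}.
\end{proof}

\begin{prop}\label{cone bound}
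\begin{enumerate}
\item $\dim H^*(\phi;k)\le C\beta^m$.
\item $\sum_{d\ge mr/2}\dim H^d(\phi;k)=o(\beta^m)$.
\item There is a positive integer, independent of $m$, that kills $H^*(\phi;\Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $A\in\A$, let $S_A$ be the union of the subgroups $(A')^m$, where $A'\in\A$ and $A'\subsetneq A$. If $x\in A^m-S_A$, then the identity component of the centralizer of $x$ is $Z_A$. So $x$ determines $A$, and $\phi^{-1}(x)$ is the space $Q_A$ of maximal tori of $Z_A$. Since $Q_A=(Z_A/T)/W_A$, its reduced cohomology vanishes after inverting $|W_A|$; see \cite{B}.

Choose representatives $A_1,\dots,A_s$ of the $W$-orbits in $\A$ so that $A_i$ is conjugate into $A_j$ only if $i\le j$. Filter $Y_m$ by the closed sets $\bigcup_{j\le i}G\cdot A_j^m$, and take the induced filtration of the mapping cylinder. Two tuples in $T$ that are conjugate in $G$ are conjugate under $W$. So the stratum belonging to $A=A_i$ is $G\times_{N_G(A)}(A^m-S_A)$. The corresponding layer of the filtration of $H^*(\phi)$ is the cohomology of the bundle pair
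\begin{equation}\label{layer}
G\times_{N_G(A)}\bigl((\mathrm{Cone}\,Q_A,Q_A)\times(A^m,S_A)\bigr)\to G/N_G(A).
\end{equation}
Filter this further by the skeleta of a triangulation of the base, chosen independently of $m$. Each cell contributes a shifted copy of the cohomology of the fiber pair, and the total number of cells is independent of $m$. The group $\widetilde H^*(Q_A;\Z)$ is finite, so the K\"unneth theorem gives (3).

Now work over $k$. Only the groups $A\in\A_p$ contribute. Let $q$ be the product of the primes other than $p$ that divide $|\pi_0(A)|$ for some $A\in\A$, and let $\psi$ be the $q$-th power map. For a finite-dimensional vector space $U$ on which $\psi$ acts, put $U_\psi=\bigcap_i\psi^i(U)$. This is an exact functor of $U$, and $H^*(\phi;k)_\psi=H^*(\phi;k)$ by Lemma \ref{power}.

The map $\psi$ preserves both filtrations. On the fiber of \eqref{layer} it acts only on the factor $(A^m,S_A)$. It also acts on the Mayer--Vietoris spectral sequence that computes $H^*(A^m,S_A;k)$ from the groups $H^*((A')^m;k)$, where $A'\in\A$ and $A'\subset A$. The number of terms of this spectral sequence is independent of $m$, and every such $A'$ lies in $\A_p$.

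Finally, $\psi$ is invertible on the mod $p$ cohomology of a torus. On $\pi_0(A)$, it is invertible on the $p$-part and nilpotent on the prime-to-$p$ part. Thus
\[
\dim H^j(A^m;k)_\psi=n_p(A)^m\binom{m\dim A}{j}.
\]
Combining these facts, we obtain
\begin{equation}\label{degreewise}
\dim H^d(\phi;k)\le C\sum_{A\in\A_p}\ \sum_{d-C\le j\le d}n_p(A)^m\binom{m\dim A}{j}.
\end{equation}
Summing over $d$ and applying Lemma \ref{small}, we get (1). Since $\dim A\le r-1$, the law of large numbers gives
\[
\sum_{j\ge mr/2-C}\binom{m\dim A}{j}=o(2^{m\dim A}).
\]
So \eqref{degreewise} and Lemma \ref{small} also give (2).
\end{proof}

\section{The lower bound}\label{lower}

In this section, we find torsion in $X_m$ and show that a definite proportion of it survives in $Y_m$. Recall that $b(X_m;\Q)=b(Y_m;\Q)=2^{mr}$, because $H^*(G/T;\Q)$ is the regular representation of $W$.

\begin{prop}\label{Smith}
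For every $m$, we have $b(X_m;k)\ge2^{mr}+\beta^m/|W|$.
\end{prop}

\begin{proof}
Choose $w\in W$ of order $p$ with $b(T^w;k)=\beta$. It has a lift of finite order in $N$, and the $p$-primary part $g$ of this lift is again a lift of $w$. Let $Z$ be the centralizer of $g$ in $G$. The element $g$ acts on $X_m$ by conjugation, and it fixes $(T',x)$ exactly when it normalizes $T'$ and commutes with $x$.

The set $(G/N)^g$ of maximal tori normalized by $g$ is a finite union of $Z$-orbits, each of which is open and closed. Indeed, its tangent space at any point is the image of the Lie algebra of $Z$. Therefore
\[
X'=\{(T',x)\in X_m\mid g\in T'\},\qquad
X''=\{(T',x)\in X_m^g\mid T'\text{ is $Z$-conjugate to }T\}
\]
are open and closed in $X_m^g$. They are disjoint, since $g\notin T$. The Smith inequality gives
\[
b(X_m;k)\ge b(X';\Q)+b(X'';\Q).
\]

A maximal torus $S$ containing $g$ acts on $X'$ with fixed set $\{S\}\times S^m$. Hence $b(X';\Q)\ge2^{mr}$.

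Next, $X''=(Z/T^w\times(T^w)^m)/\Gamma$, where $\Gamma=(Z\cap N)/T^w$ is a subgroup of $W$. So $H^*(X'';\Q)$ contains the $\Gamma$-invariants of $H^*(T^w;\Q)^{\otimes m}$. The ordinary trace of $\gamma\in\Gamma$ on $H^*(T^w;\Q)$ is the number of components fixed by $\gamma$, multiplied by $\det(1+\gamma)$ on the Lie algebra of $T^w$. This is nonnegative because $\gamma$ is orthogonal, and it equals $\beta$ for $\gamma=1$ by \eqref{fixed}. Averaging the $m$-th powers of the traces, we get $b(X'';\Q)\ge\beta^m/|W|$.
\end{proof}

\begin{thm}\label{lower bound}
We have $\tau_p(Y_m)\ge C^{-1}\beta^m$ for all $m\ge2$.
\end{thm}

\begin{proof}
First let $m$ be odd. An element $w\in W$ acts on each of $G/T$ and $T$ with degree $\det w$. So $X_m$ is a closed orientable manifold, of dimension at least $mr$. The numbers
\[
e_d=\dim H^d(X_m;k)-\dim H^d(X_m;\Q)
\]
are nonnegative, and by Poincar\'e duality they are symmetric about the middle dimension. Proposition \ref{Smith} therefore gives $\sum_{d\ge mr/2}e_d\ge\beta^m/(2|W|)$.

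The spaces $X_m$ and $Y_m$ have the same rational Betti numbers. By \eqref{UCT}, \eqref{LES} and Proposition \ref{cone bound} (2),
\[
2\tau_p(Y_m)\ge\sum_{d\ge mr/2}\bigl(e_d-\dim H^{d+1}(\phi;k)\bigr)\ge\left(\frac1{2|W|}-o(1)\right)\beta^m.
\]
Since $Y_{m-1}$ is a retract of $Y_m$, the assertion follows for all large $m$. For the finitely many remaining $m\ge2$, we have $\tau_p(Y_m)\ge1$ by \cite[Theorem 1.2]{GH}.
\end{proof}

\section{Tensor powers of the exterior algebra}\label{modules}

In this section, we show that the $kW$-module $H^*(T^m;k)=\Lambda(V)^{\otimes m}$ is projective apart from a small summand.

All modules are finite-dimensional. For a finite group $\Gamma$ and a $k\Gamma$-module $M$, let $c_\Gamma(M)$ be the dimension of a complement to a maximal projective summand of $M$. Projective modules are injective, so projective subquotients split off. Hence $c_\Gamma$ is subadditive on short exact sequences. If $B$ is induced from a subgroup $H$, the projection formula gives
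\begin{equation}\label{induced}
c_\Gamma(B\otimes M)\le\dim B\cdot c_H(M).
\end{equation}
A theorem of Carlson \cite{Ca} states that the trivial $kW$-module is a summand of a module with a finite filtration whose quotients are induced from elementary abelian $p$-subgroups. Tensoring this filtration with $M$, we obtain
\begin{equation}\label{Carlson}
c_W(M)\le C\max_Ec_E(M),
\end{equation}
where $E$ runs over the elementary abelian $p$-subgroups of $W$; compare \cite{BS}. For a subgroup $\Gamma\subset W$, we abbreviate $c_\Gamma(\Lambda(V)^{\otimes m})$ to $c_\Gamma(m)$.

\subsection{A recursion}

Let $J_i$ be the indecomposable $kC_p$-module of dimension $i$, and let $E\subset W$ be a nontrivial elementary abelian $p$-subgroup. We call a filtration of the $kE$-module $V$ \emph{admissible} if each quotient is either $k$, or the pullback of $J_{p-1}$ or $J_p$ along a surjection $E\to C_p$. The surjection may depend on the quotient. If the three kinds of quotient occur $a$, $b$ and $c$ times, the \emph{weight} of the filtration is $2^{a+c}p^b$. By \eqref{weight} and Lemma \ref{roots} (1),
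\begin{equation}\label{free piece}
\text{the weight is at most $\beta$ whenever $c\ge1$.}
\end{equation}

\begin{lem}\label{recursion}
Suppose that the $kE$-module $V$ has an admissible filtration of weight $g$. Then
\[
c_E(m)\le Cg^m+C\sum_{i=0}^{m-1}g^i\max_Hc_H(m-1-i),
\]
where $H$ runs over the subgroups of index $p$ in $E$.
\end{lem}

\begin{proof}
We first work over $C_p$. The module $\Lambda^dJ_p$ is free for $0<d<p$, so $\Lambda(J_p)$ is the sum of $k^2$ and a free module. The exact sequences
\[
0\to\Lambda^dJ_{p-1}\to\Lambda^dJ_p\to\Lambda^{d-1}J_{p-1}\to0
\]
show that, for $0\le d<p$, the module $\Lambda^dJ_{p-1}$ agrees with the Heller shift $\Omega^dk$ up to free summands. Heller shifts of $k$ have dimension at most $p-1$, and they are closed under tensor products up to free summands. So the non-free part of $\Lambda(J_p)^{\otimes i}$ has dimension $2^i$, and that of $\Lambda(J_{p-1})^{\otimes i}$ has dimension at most $p^{i+1}$.

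Let $V_j$ be the quotients of the filtration. If $V_j$ is pulled back from $C_p$, let $K_j(i)$ be the pullback of the non-free part of the $kC_p$-module $\Lambda(V_j)^{\otimes i}$. For the remaining quotients $V_j=k$, let $K_j(i)=\Lambda(V_j)^{\otimes i}$. Put $K(i)=\bigotimes_jK_j(i)$. Then $K(0)=k$ and $\dim K(i)\le Cg^i$.

The module $\Lambda(V)$ has a filtration with associated graded module $\bigotimes_j\Lambda(V_j)$. A free $kC_p$-module pulls back to a module induced from a subgroup of index $p$. Hence
\[
K(i)\otimes\bigotimes_j\Lambda(V_j)\cong K(i+1)\oplus I(i),
\]
where $I(i)$ is a direct sum of modules induced from subgroups of index $p$, and $\dim I(i)\le Cg^i$. By subadditivity and \eqref{induced},
\begin{multline*}
c_E\bigl(K(i)\otimes\Lambda(V)^{\otimes(m-i)}\bigr)\\
\le c_E\bigl(K(i+1)\otimes\Lambda(V)^{\otimes(m-i-1)}\bigr)+Cg^i\max_Hc_H(m-1-i).
\end{multline*}
Adding these inequalities for $0\le i<m$ proves the lemma.
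\end{proof}

\subsection{Filtrations of small weight}

The next lemma depends on $W$ being a Weyl group.

\begin{lem}\label{filtration}
For every nontrivial elementary abelian $p$-subgroup $E\subset W$, the $kE$-module $V$ has an admissible filtration of weight at most $\beta$.
\end{lem}

\begin{proof}
Let $p=2$. If $E$ acts trivially on $V$, then $\beta=2^r$ and any composition series will do. Otherwise $V$ has a non-split subquotient of dimension $2$, which is a pullback of $J_2$. Complete it to a filtration whose other quotients are $k$, and apply \eqref{free piece}.

Let $p$ be odd. Write $L\otimes\Q_p=F\oplus U$, where $E$ acts trivially on $F$ and $U^E=0$, and put $L'=L\cap U$. Every nontrivial irreducible $\Q_pE$-module is a pullback of $\Q_p(\zeta)$, and every lattice in it reduces modulo $p$ to a pullback of $J_{p-1}$. So the reduction of any $\Z_pE$-lattice has a filtration with quotients $k$ and pullbacks of $J_{p-1}$. Choose a composition series $0=U_0\subset\dots\subset U_b=U$, and put $a=\dim F$.

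\medskip\noindent\textbf{The case $L\ne L^E\oplus L'$.}
Let $L_i=L\cap(F\oplus U_i)$ and $L_i'=L\cap U_i$. Take the least $i$ with $L_i\ne L^E\oplus L_i'$. The group $E$ acts on the lattice $K=L_i/L'_{i-1}$ through a quotient $C_p$.

Suppose that $K$ has no summand $\Z_pC_p$. Then $K$ is the direct sum of $K^E$ and $K\cap(U_i/U_{i-1})$. These two lattices are the images of $L_{i-1}=L^E\oplus L'_{i-1}$ and of $L_i'$. Hence $L_i=L^E\oplus L_i'$, a contradiction.

So $K$ has a summand $\Z_pC_p$. Since $L'_{i-1}$ and $L_i$ are pure in $L$, we obtain an admissible filtration of $V$ with $c\ge1$, and \eqref{free piece} applies.

\medskip\noindent\textbf{The case $L=L^E\oplus L'$.}
There is an admissible filtration of weight $2^ap^b$. By \eqref{fixed}, this weight is at most $\beta$ if the following condition holds.
\begin{itemize}
\item[$(*)$] Some $w\in W$ of order $p$ acts trivially on $F$ and has no nonzero fixed vector in $U$.
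\end{itemize}
The group $E$ is not a union of $p$ proper subgroups. So if $b\le p$, some element of $E$ acts nontrivially on every $U_i/U_{i-1}$, and $(*)$ holds.

If $p\ge5$ and $b\ge3$, or if $p=3$ and $b\ge5$, then $p^b\le2^{(p-1)(b-1)}$. In these cases $2^ap^b\le2^{r-p+1}\le\beta$.

It remains to consider $p=3$ and $b=4$. The pointwise stabilizer $W'$ of $F$ is a parabolic subgroup of rank $8$, in which $E$ is elliptic. By Lemma \ref{roots} (2), either each irreducible factor of $W'$ has an elliptic element of order $3$, or $W'$ is the symmetric group $\Sigma_9$. In the first case $(*)$ holds.

In the second case, $E$ is abelian and transitive on nine letters, so $E=(\Z/3)^2$ acts regularly. By the Brauer--Nesbitt theorem \cite{CR}, the composition factors of the $k\Sigma_9$-module $L'/3L'$ are $k$ and the simple module $D$ of sum-zero vectors in $k^9$ modulo constants. Write $kE=k[x,y]/(x^3,y^3)$, where $1+x$ and $1+y$ generate $E$. Then $D\cong(x,y)/(x^2y^2)$ as a $kE$-module. Its filtration by powers of $y$ has quotients with bases
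\[
\{x,x^2\},\qquad\{y,xy,x^2y\},\qquad\{y^2,xy^2\}.
\]
These are pullbacks of $J_2$, $J_3$ and $J_2$. So $V$ again has an admissible filtration with $c\ge1$.
\end{proof}

\begin{thm}\label{core}
We have $c_W(m)\le Cm^{\ell-1}\beta^m$ for $m\ge1$. If $G$ is $U(n)$, $SU(n)$, $Sp(n)$ or $SO(n)$, and $(G,p)\ne(SU(4),2)$, then $c_W(m)\le C\beta^m$.
\end{thm}

\begin{proof}
We have $c_H(m)=0$ for the trivial group $H$. By Lemmas \ref{recursion} and \ref{filtration} and induction on $e$, we get $c_E(m)\le C(m+1)^{e-1}\beta^m$ when $E$ has rank $e\ge1$. The first assertion follows from \eqref{Carlson}.

The same induction gives $c_W(m)\le C\beta^m$ provided that every non-cyclic $E$ has an admissible filtration of weight strictly less than $\beta$. The bound is also trivial when $\beta=2^r$, which covers $Sp(n)$ and $SO(n)$ at $p=2$.

In the other cases we may assume that $E$ is a non-cyclic group of coordinate permutations. It moves $sp$ letters for some $s\ge2$. The permutation module on each nontrivial orbit is filtered by pullbacks of $J_p$. So if $V$ is the permutation module, it has an admissible filtration of weight $2^{r-(p-1)s}<\beta$. This covers $U(n)$, $Sp(n)$ and $SO(n)$.

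For $SU(n)$, the module $V$ is the quotient of $k^n$ by the constants. If $E$ fixes a letter, then $V$ is the permutation module on the other letters, and the same argument applies. Otherwise $n=sp$, and passing to the quotient replaces one of the $s$ copies of $J_p$ by $J_{p-1}$. The weight is then $2^{s-1}p$. This is less than $\beta=2^{(s-1)p}$ unless $p=s=2$.
\end{proof}

\section{The upper bound}\label{upper}

In this section, we pass from the module $\Lambda(V)^{\otimes m}$ back to homology.

\begin{prop}\label{upper bound}
We have $\tau_p(Y_m)\le C(c_W(m)+\beta^m)$.
\end{prop}

\begin{proof}
We regard $kW$-modules as local systems on $G/N$, whose fundamental group is $W$. If $P$ is projective, then $H^*(G/N;P)$ is a summand of a sum of copies of $H^*(G/T;k)$, and so it lies in even degrees. Its dimension is therefore the Euler characteristic $\chi(G/N)\dim P=\dim P$. For any module $M$, cellular cochains give $\dim H^*(G/N;M)\le C\dim M$.

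The Serre spectral sequence of $X_m\to G/N$ now gives
\[
b(X_m;k)\le\dim H^*(G/N;\Lambda(V)^{\otimes m})\le2^{mr}+Cc_W(m).
\]
By \eqref{LES} and Proposition \ref{cone bound} (1), we have $b(Y_m;k)\le b(X_m;k)+C\beta^m$. The assertion follows from \eqref{UCT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, and of Theorem \ref{classical} for $(G,p)\ne(SU(4),2)$]
Combine Theorem \ref{lower bound}, Theorem \ref{core} and Proposition \ref{upper bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The covering space $G/T\times T^m$ of $X_m$ has torsion-free cohomology. By transfer, $|W|$ kills the torsion of $H^*(X_m;\Z)$. By \eqref{LES} and Proposition \ref{cone bound} (3), the torsion of $H^*(Y_m;\Z)$ has exponent bounded independently of $m$. Hence $\log o_m\asymp\tau_p(Y_m)$, and Theorem \ref{main} applies.

(2) The ratio is $1+2\tau_p(Y_m)/2^{mr}$. If $\beta<2^r$, it tends to $1$ by Theorem \ref{main}. If $\beta=2^r$, then $c_W(m)\le\beta^m$, so $\tau_p(Y_m)\asymp2^{mr}$ by Theorem \ref{lower bound} and Proposition \ref{upper bound}. Proposition \ref{beta} identifies the two cases.
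\end{proof}

\section{The group $SU(4)$}\label{SU4}

In this section, $G=SU(4)$ and $p=2$. Then $W=\Sigma_4$, $r=3$ and $\beta=4$, and $Y_m$ is all of $\Hom(\Z^m,G)$. Let $E$ be the normal Klein four-subgroup of $W$, let $E'=\langle(1\,2),(3\,4)\rangle$, and let $\Alt_4$ be the alternating group. Every elementary abelian $2$-subgroup of $W$ is conjugate into $E$ or $E'$.

The module $V$ is $k^4$ modulo constants. Over $\Alt_4$ and over $E$, the module $k^4$ is the injective hull of $k$, so $V\cong\Omega^{-1}k$. Over $E'$, the module $V$ is isomorphic to the radical $\Omega k$ of $kE'$. Also $\Lambda^2V\cong V^*$ and $\Lambda^3V\cong k$. Thus over each of these three groups, $\Lambda(V)\cong k^2\oplus\Omega k\oplus\Omega^{-1}k$. Since $(2+z+z^{-1})^m=z^{-m}(1+z)^{2m}$, we obtain
\begin{equation}\label{Heller}
\Lambda(V)^{\otimes m}\cong\bigoplus_{j=-m}^m(\Omega^jk)^{\oplus\binom{2m}{m+j}}\oplus(\text{projective}).
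\end{equation}
We will use the identity
\begin{equation}\label{binomial}
\sum_{j\ge0}j\binom{2m}{m+j}=\frac m2\binom{2m}m\asymp\sqrt m\,4^m.
\end{equation}

\begin{lem}\label{formal}
In the derived category of $k\Alt_4$-modules, the cochain complex $C^*(T;k)$ is isomorphic to its cohomology.
\end{lem}

\begin{proof}
The fixed point $1\in T$ splits off $H^0$. The collapse onto an invariant disc around $1$ splits off $H^3$. The remaining summand $\mathcal D$ has cohomology $V$ in degree $1$ and $\Lambda^2V$ in degree $2$. It is classified by an element
\[
\kappa\in\Ext^2_{k\Alt_4}(\Omega k,\Omega^{-1}k)\cong H^4(\Alt_4;k)\subset H^4(E;k).
\]
Suppose that $\kappa\ne0$. In high degrees, the connecting map in the long exact sequence for $H^*(E;\mathcal D)$ is multiplication by $\kappa$ on the polynomial ring $H^*(E;k)$. So $H^*(E;\mathcal D)$ is a torsion module over this ring, and the Borel cohomology $H^*_E(T;k)$ has rank $2$. By the localization theorem \cite{Q}, this rank equals $b(T^E;k)$. But $T^E$ is the center of $SU(4)$, which has four points. Hence $\kappa=0$.
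\end{proof}

\begin{proof}[Proof of Theorem \ref{classical} for $(G,p)=(SU(4),2)$]
Over a Klein four-group, $\Omega^jk$ has dimension $2|j|+1$. By \eqref{Carlson}, \eqref{Heller} and \eqref{binomial}, we get $c_W(m)\le C\sqrt m\,4^m$. Proposition \ref{upper bound} then gives the upper bound.

For the lower bound, put $M=\Lambda(V)^{\otimes m}$ and $B=(G/T)/\Alt_4$, and consider the double cover $\widetilde X=G/T\times_{\Alt_4}T^m$ of $X_m$. By Lemma \ref{formal} and the K\"unneth theorem,
\[
b(\widetilde X;k)=\dim H^*(B;M).
\]
The Euler characteristic of $H^*(B;M)$ is $\chi(B)\dim M=2\cdot8^m$. Also $H^1(B;M)=H^1(\Alt_4;M)$, because $G/T$ is simply-connected. Therefore
\[
b(\widetilde X;k)\ge2\cdot8^m+2\dim H^1(\Alt_4;M).
\]
The Gysin sequence of the double cover gives $b(\widetilde X;k)\le2b(X_m;k)$, so
\[
b(X_m;k)\ge8^m+\dim H^1(\Alt_4;M).
\]
The Poincar\'e series of $H^*(\Alt_4;k)$ is $(1+t^3)/((1-t^2)(1-t^3))$. Thus for $j\ge0$,
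\[
\dim H^1(\Alt_4;\Omega^{-j}k)=\dim H^{j+1}(\Alt_4;k)\ge j/3.
\]
By \eqref{Heller} and \eqref{binomial}, we get $b(X_m;k)\ge8^m+\frac m6\binom{2m}m$. Finally, \eqref{LES} and Proposition \ref{cone bound} (1) yield
\[
2\tau_2(Y_m)\ge\frac m6\binom{2m}m-C4^m.
\]
This proves the lower bound for large $m$, and Theorem \ref{lower bound} covers the remaining values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{no formula}]
Let $a_m=b(Y_m;\F_2)-8^m$. Then $a_m\asymp\sqrt m\,4^m$. As $s$ increases to $1$, the sum $\sum_ma_m(s/4)^m$ therefore grows like $(1-s)^{-3/2}$, up to bounded factors. No rational function does this, which proves the first assertion.

Suppose that the Poincar\'e series had the stated form. For large $m$ they would then satisfy a nontrivial linear recurrence whose coefficients are polynomials in $t$ with no common zero. Setting $t=1$ would give a nontrivial linear recurrence for $b(Y_m;\F_2)$, contrary to the first assertion.
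\end{proof}

\section{Questions}\label{questions}

In this section, we collect problems that our methods leave open.

The factor $\sqrt m$ for $SU(4)$ is the typical distance from the origin of the random walk on Heller shifts in \eqref{Heller}. Elementary abelian subgroups of higher rank may produce higher powers of $\sqrt m$.

\begin{quest}
For every $G$ and $p$, is $\tau_p(Y_m)\asymp m^{e/2}\beta_p(G)^m$ for some integer $e\ge0$? What is $e$ for $Spin(4n+2)$ at $p=2$?
\end{quest}

Our lower bound counts cyclic summands without distinguishing their orders.

\begin{quest}
For $j\ge2$, what is the growth rate of the number of summands $\Z/p^j$ in $H_*(Y_m;\Z)$?
\end{quest}

The other components of $\Hom(\Z^m,G)$ consist of tuples that lie in no maximal torus, and their number can itself grow exponentially in $m$.

\begin{quest}
Can the growth rate of the $p$-torsion of the whole space $\Hom(\Z^m,G)$ be expressed in terms of the closed abelian subgroups of $G$?
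\end{quest}

\end{document}
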